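\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\newcommand{\GL}{GL}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Similarity classes and Kronecker pencils]{Similarity of endomorphisms of finite modules and Kronecker pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_\lambda$ be a finite module of type $\lambda$ over a discrete valuation ring with residue field of order $q$. Prasad, Singla and Spallone conjectured that the number of similarity classes in $\End(M_\lambda)$ is a monic polynomial in $q$ of degree $|\lambda|$ with non-negative integer coefficients. Using Kronecker's theory of pencils, we give an exact formula which removes all the parts of $\lambda$ that are equal to $1$. We deduce the conjecture, with explicit generating functions, for every partition with at most two parts larger than $1$. For any fixed list of larger parts, we show that polynomiality for all numbers of ones follows from finitely many cases. We also count the similarity classes of $6\times6$ matrices over local principal ideal rings of length two.
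\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $R$ be a discrete valuation ring with maximal ideal $P=(\pi)$ and residue field $k$ of order $q$. Write $R_m=R/P^m$. For a partition $\lambda$, put $M_\lambda=\bigoplus_iR_{\lambda_i}$, and let $c_\lambda$ be the number of orbits of $\Aut_R(M_\lambda)$ acting by conjugation on $\End_R(M_\lambda)$.

For $\lambda=(m^n)$ this is the number of similarity classes in $M_n(R_m)$. The other partitions matter for matrices as well. Jambor and Plesken \cite{JP} and Prasad, Singla and Spallone \cite{PSS} showed that the similarity classes in $M_n(R_2)$ lying above the nilpotent class of type $\lambda$ are counted by $c_\lambda$, taken for the ring $k[[t]]$. The following conjecture appears in \cite{PSS}.

\begin{conjecture*}
For each $\lambda$ there is a monic polynomial of degree $|\lambda|$, with non-negative integer coefficients, whose value at $q$ is $c_\lambda$ for every $R$.
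\end{conjecture*}

The evidence so far has come from case-by-case matrix reduction. Avni, Onn, Prasad and Vaserstein \cite{AOPV} treated $(m,m)$ and $(m,m,m)$. Onn \cite{Onn} found the conjugacy classes of $\Aut_R(M_\lambda)$ when $\lambda$ has two parts. The families $(m,1)$ and $(m,1,1)$, and the matrices of size at most four over rings of length two, are in \cite{PSS}. Recently Mukherjee, Sachdeva and Varghese \cite{MSV} added $(3,2)$, $(2,2,1)$ and $(m,1,1,1)$, which completes size five. Each of these families has a bounded number of parts.

\subsection{An outline of this article}
Write $\lambda=(\mu,1^n)$, where $\mu$ has $r$ parts, all at least $2$. We treat all $n$ at once. The similarity classes over $k$ have generating function $\prod_{i\ge1}(1-qz^i)^{-1}$, so it is natural to define $Z_\mu(z)$ by
\begin{equation}\label{eq:Z}
\sum_{n\ge0}c_{(\mu,1^n)}z^n=Z_\mu(z)\prod_{i\ge1}\frac1{1-qz^i}.
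\end{equation}
In Sections~\ref{sec:pencil}--\ref{sec:removal} we express $Z_\mu$ as a sum over commuting pairs of endomorphisms of $\pi M_\mu$, a module which does not depend on $n$ (Theorem~\ref{thm:removal}). This has two consequences.

\begin{theorem}\label{thm:main}
The conjecture is true for every partition with at most two parts larger than $1$.
\end{theorem}

The series $Z_{(a)}$ and $Z_{(a,b)}$ are given in closed form in Theorem~\ref{thm:formula}.

\begin{theorem}\label{thm:rational}
Let $\mu$ have $r\ge1$ parts, all at least $2$.
\begin{enumerate}
\item For every $R$, the series $Z_\mu(z)\prod_{i=1}^r(1-z^i)^2$ is a polynomial in $z$ of degree at most $r(3r+1)/2$.
\item If $c_{(\mu,1^n)}$ is given by a polynomial in $q$, independent of $R$, for all $n\le r(3r+1)/2$, then this is so for all $n$.
\item The limit of $(r!)^2(1-z)^{2r}Z_\mu(z)$ as $z\to1$ is the number of isomorphism classes of endomorphisms of $M'=\pi M_\mu$ equipped with a stable complete flag in $M'[\pi]$ and a stable complete flag in $M'/\pi M'$.
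\item If $\lambda_1\le2$, then $c_\lambda$ depends on $R$ only through $q$.
\end{enumerate}
\end{theorem}

Part (4) extends the count for free modules in \cite{JP,PSS} to all modules over a ring of length two. It bears on a question of Singla \cite[Question~4.2]{Singla}, who asks for the analogous statement about class equations for arbitrary $\lambda$. In Section~\ref{sec:six} we count the similarity classes in $M_6(R_2)$.

Two of the ingredients are classical. Section~\ref{sec:pencil} is a form of the little group method of Clifford and Mackey. The invariants in Section~\ref{sec:data} are Kronecker's \cite[Chapter~XII]{Gantmacher}, in the shape familiar in control theory from the work of Morse \cite{Morse}. What is new here is their application to the similarity problem.

\subsection{The limits of positivity}
We do not settle the conjecture in general. In particular, we do not decide whether $c_{(2^n)}$ is a polynomial in $q$ for all $n$.

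Some restriction on $\lambda$ is needed for the assertion about the degree. By \cite[Remark~1.1]{PSS} and Burnside's lemma, $c_{(2^n)}|\GL_n(k)|$ counts the commuting triples in $M_n(k)$ whose last member is invertible. For large $n$, Guralnick \cite{Guralnick} constructed families of commuting triples of dimension greater than $n^2+2n$.

Theorem~\ref{thm:rational} also shows how much the rest of the conjecture contains. For $\mu=(2^r)$, the number in part (3) is the sum, over all permutation matrices $w$, of the numbers of similarity classes in the algebras $\mathfrak b\cap w\mathfrak bw^{-1}$, where $\mathfrak b$ consists of the upper triangular $r\times r$ matrices. The conjecture would make this sum a polynomial in $q$. This is a statement of the same kind as Higman's conjecture on unitriangular groups, on which Pak and Soffer \cite{PS} have cast doubt.

\section{The pencil associated to a character}\label{sec:pencil}

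Let $M=M_\mu\oplus V$, where $V=k^n$, and let $M'=\pi M$. Put
\[
E=\End_R(M),\qquad G=E^\times,\qquad E'=\End_R(M'),\qquad G'=E'^\times .
\]
An automorphism of a finite abelian group fixes as many characters as elements. By Burnside's lemma, $c_{(\mu,1^n)}$ is therefore the number of $G$-orbits on the character group $\hat E$ of $(E,+)$.

Let $S=M[\pi]$ and $U=M/\pi M$, and let $\iota:S\to U$ be the natural map. Its kernel is $K=M'[\pi]$. Multiplication by $\pi$ identifies its cokernel with $T=M'/\pi M'$. Both $K$ and $T$ have dimension $r$. We have $S=K\oplus V$ and $U=T\oplus V$, and $\iota$ is the identity on $V$.

An element $f\in E$ induces maps $f_S$ and $f_U$, and its restriction $h\in E'$ induces maps $h_K$ and $h_T$. In block form,
\begin{equation}\label{eq:block}
f=\mat{f_0}BCW,\qquad f_S=\mat{h_K}B0W,\qquad f_U=\mat{h_T}0CW,
\end{equation}
where $f_0\in\End_R(M_\mu)$, $B\in\Hom(V,K)$, $C\in\Hom(T,V)$ and $W\in\End(V)$ are arbitrary. Every $h\in E'$ lifts to some $f_0$. Together with Nakayama's lemma, this gives:

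\begin{lemma}\label{lem:lift}
A triple $(h,\phi_S,\phi_U)$ with $h\in E'$ comes from an element of $E$ if and only if $\iota\phi_S=\phi_U\iota$, the map $\phi_S$ induces $h_K$ on $K$, and $\phi_U$ induces $h_T$ on $T$. The element is invertible if and only if $\phi_U$ is.
\end{lemma}

The kernel of $E\to E'$ is the ideal $I=\Hom(U,S)$. Fix a non-trivial character $\psi$ of $k$. The characters of $I$ are then
\[
\chi_s(a)=\psi(\tr sa),\qquad s\in\Hom(S,U),
\]
and $g\in G$ acts on them by $s\mapsto g_Usg_S^{-1}$. In this way every character of $E$ determines a pencil $(\iota,s):S\rightrightarrows U$. Define
\[
E_s=\{f\in E: f_Us=sf_S\}=\{f\in E:\chi_s([f,a])=1\text{ for all }a\in I\}.
\]
This is a subring of $E$, and $G_s=E_s^\times$ is the stabilizer of $s$. Let $H_s$ be the image of $E_s$ in $E'$. For commuting $h,h'\in H_s$, choose lifts $f,f'\in E_s$ and put
\begin{equation}\label{eq:omega}
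\omega_s(h,h')=\chi_s([f,f']).
\end{equation}
By the second description of $E_s$, this does not depend on the lifts.

\begin{lemma}\label{lem:fibre}
The number of $G_s$-orbits on $X_s=\{\chi\in\hat E:\chi|_I=\chi_s\}$ is
\[
\frac1{|H_s^\times|}\sum_{\substack{h\in H_s^\times,\ h'\in H_s\\ hh'=h'h}}\omega_s(h,h').
\]
\end{lemma}

\begin{proof}
An element $g\in G_s$ fixes $\chi$ if and only if $\chi$ is trivial on $[g,E]$. The sum $\sum_{\chi\in X_s}\chi(e)$ equals $|E'|\chi_s(e)$ if $e\in I$, and vanishes otherwise. By Burnside's lemma, the number of orbits is
\begin{equation}\label{eq:burnside}
\frac1{|G_s||I|}\sum_{g\in G_s}\ \sum_{f\in E,\ [g,f]\in I}\chi_s([g,f]).
\end{equation}
We claim that only the elements $f\in E_s+I$ contribute.

Let $I_s=I\cap E_s$ and $J=I_s\cap\rad E_s$. The set $G_s$ is a union of cosets of $J$. Summing over these cosets, we see that $f$ contributes only if the character $b\mapsto\chi_s([b,f])$ of $I$ is trivial on $J$. This character is always trivial on $I_s^2$, because
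\[
[ab,f]=[a,bf]+[b,fa]
\]
and $bf,fa\in I$ for $a,b\in I_s$. Now $I_s/J$ is an ideal in a semisimple ring, so $I_s=J+I_s^2$. Hence the character is trivial on $I_s$.

The radical of the pairing $\chi_s([\cdot,\cdot])$ on $I$ is $I_s$. So the character has the form $b\mapsto\chi_s([b,a])$ for some $a\in I$, and then $f-a\in E_s$. This proves the claim.

For $f\in E_s+I$, the summand in \eqref{eq:burnside} is $\omega_s(h,h')$, where $h$ and $h'$ are the images of $g$ and $f$. A surjection of finite rings is surjective on units, so $G_s\to H_s^\times$ is onto. The lemma follows.
\end{proof}

\section{Kronecker data}\label{sec:data}

Kronecker's theorem \cite[Chapter~XII]{Gantmacher} says that a pencil $(\iota,s)$ over $k$ is the direct sum of a \emph{regular part}, on which $\iota$ is invertible, and of blocks of the following three types. The multiplicities of the blocks, and the similarity class of $\iota^{-1}s$ on the regular part, are complete invariants.
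\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{Block}&\text{Basis of }S&\text{Basis of }U&\ker\iota&\coker\iota\\
\hline
N_j&v_0,\dots,v_j&u_0,\dots,u_j&v_0&u_j\\
L_j&v_0,\dots,v_j&u_0,\dots,u_{j-1}&v_0&0\\
L_j^*&v_0,\dots,v_{j-1}&u_{-1},\dots,u_{j-1}&0&u_{j-1}\\
\hline
\end{array}
\]
Here $j\ge0$. In every block $sv_i=u_i$ and $\iota v_i=u_{i-1}$, where a vector absent from the basis is read as zero. The rank of $\iota$ on each of these blocks is $j$.

A \emph{framed pencil} is a pencil together with identifications $\ker\iota=K$ and $\coker\iota=T$. Isomorphisms of framed pencils are required to respect these identifications.

\begin{defn}
A \emph{Kronecker datum} $\sigma$ on $(K,T)$ consists of:
\begin{enumerate}
\item a flag in $K$ whose graded pieces carry distinct labels, occurring from top to bottom in the order
\[N_0,\ N_1,\ N_2,\ \dots,\ \dots,\ L_2,\ L_1,\ L_0;\]
\item a flag in $T$ whose graded pieces carry distinct labels, occurring from bottom to top in the order
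\[N_0,\ N_1,\ N_2,\ \dots,\ \dots,\ L_2^*,\ L_1^*,\ L_0^*;\]
\item for each $j$, an isomorphism from the piece of $K$ labelled $N_j$ to the piece of $T$ labelled $N_j$.
\end{enumerate}
Labels may be omitted. The \emph{weight} $|\sigma|$ is the sum, over the labels which occur, of the index $j$ times the dimension of the piece, each $N_j$ being counted once. A pair of endomorphisms of $K$ and $T$ \emph{preserves} $\sigma$ if it preserves both flags and commutes with the isomorphisms in (3).
\end{defn}

A decomposition of a framed pencil into blocks gives such a datum. Each block contributes its vectors in $\ker\iota$ and $\coker\iota$ to the pieces with its label, and the isomorphisms are $v_0\mapsto u_j$. The datum determines a map $\bar s:K\to T$, namely the isomorphism labelled $N_0$, preceded by the projection and followed by the inclusion. It is the map which $s$ induces from $\ker\iota$ to $\coker\iota$.

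\begin{lemma}\label{lem:data}
The datum $\sigma$ does not depend on the decomposition. A pair of endomorphisms of $K$ and $T$ is induced by an endomorphism of the pencil if and only if it preserves $\sigma$. Framed pencils with $\iota$ of rank $n$ are classified by pairs consisting of a datum $\sigma$ and a similarity class in $M_{n-|\sigma|}(k)$.
\end{lemma}

\begin{proof}
Call $(x_0,\dots,x_j)\in S^{j+1}$ a chain if $\iota x_0=0$ and $\iota x_{i+1}=sx_i$ for $i<j$. Inspection of the blocks shows the following.
\begin{itemize}
\item The vectors $x_0$ of such chains form the step of the flag in $K$ made up of the labels from $N_j$ downwards.
\item The vectors $x_0$ of those chains with $sx_j=0$ form the step made up of the labels from $L_j$ downwards.
\item The classes of the vectors $sx_j$ form the step of the flag in $T$ made up of $N_0,\dots,N_j$. The isomorphism labelled $N_j$ is $x_0\mapsto sx_j$.
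\end{itemize}
The remaining steps in $T$ are obtained in the same way from the transposed pencil. So $\sigma$ is intrinsic, and endomorphisms of the pencil preserve it.

Conversely, consider the maps $v_i\mapsto v_{i+d}$, $u_i\mapsto u_{i+d}$ from one block to another. With $d=0$ they give morphisms
\[
N_j\to N_{j'}\ (j\le j'),\qquad N_j\to L_{j'},\qquad L_j\to L_{j'}\ (j\ge j').
\]
With $d$ chosen so that the last vectors in $U$ correspond, they give morphisms
\[
N_j\to N_{j'}\ (j\ge j'),\qquad L^*_j\to N_{j'},\qquad L_j^*\to L^*_{j'}\ (j\le j').
\]
Call these morphisms \emph{elementary}. A morphism in the first list induces a matrix unit on $K$ and zero on $T$. One in the second list induces zero on $K$ and a matrix unit on $T$. The only exception is $N_j\to N_j$, which induces corresponding matrix units on both. These pairs span all the pairs which preserve $\sigma$.

Every datum arises from a sum of blocks. If two framed pencils have the same datum and similar regular parts, they are isomorphic as pencils. Any isomorphism between them induces an invertible pair preserving $\sigma$. Since units lift, this pair comes from an automorphism of the first pencil, and we may use it to correct the isomorphism to a framed one.
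\end{proof}

\section{Removal of the parts equal to one}\label{sec:removal}

Say that $h\in E'$ preserves $\sigma$ if $(h_K,h_T)$ does. Realize $\sigma$ by a pencil $(\iota,s)$ on $M_\mu\oplus k^{|\sigma|}$ with no regular part, and write $\omega_\sigma$ for $\omega_s$. By Lemmas~\ref{lem:lift} and~\ref{lem:data}, it is defined on all commuting pairs in $E'$ which preserve $\sigma$, and does not depend on the realization.

\begin{theorem}\label{thm:removal}
For every $\mu$ and every $R$,
\[
Z_\mu(z)=\frac1{|G'|}\sum_{\substack{h\in G',\ h'\in E'\\hh'=h'h}}\ \sum_\sigma\omega_\sigma(h,h')\,z^{|\sigma|},
\]
where the inner sum is over the Kronecker data preserved by $h$ and $h'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lift}, two maps $s$ are conjugate under the kernel of $G\to G'$ if and only if their framed pencils are isomorphic. Every framed pencil with $\iota$ of rank $n$ occurs. By Lemma~\ref{lem:data}, the $G$-orbits of maps $s$ therefore correspond to pairs consisting of a $G'$-orbit of data $\sigma$ and a similarity class in $M_{n-|\sigma|}(k)$.

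By the same two lemmas, $H_s$ is the ring of elements of $E'$ which preserve $\sigma$. So $H_s^\times$ is the stabilizer of $\sigma$ in $G'$. We may take the regular part of the pencil to be carried by a direct summand of $V$, and the lifts in \eqref{eq:omega} to vanish on that summand. Thus $\omega_s=\omega_\sigma$.

Now sum Lemma~\ref{lem:fibre} over the orbits of $s$, and then over $n$. The regular parts contribute the infinite product in \eqref{eq:Z}. A sum over orbits of data with weight $1/|H_s^\times|$ equals the sum over all data with weight $1/|G'|$.
\end{proof}

\section{Rationality}\label{sec:rational}

To prove Theorem~\ref{thm:rational} we must see how $\omega_\sigma$ depends on the labels.

\begin{lemma}\label{lem:cocycle}
Let $f_0,f'_0\in\End_R(M_\mu)$ be any lifts of $h,h'$, so that $[f_0,f'_0]\in\Hom(T,K)$. Then
\[
\omega_\sigma(h,h')=\psi\bigl(\tr(\bar s\,[f_0,f'_0])+\beta\bigr),
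\]
where $\beta\in k$ is determined by $h_K,h_T,h'_K,h'_T$, by the flags and isomorphisms of $\sigma$, and by the knowledge of which pairs of pieces have labels of the form $N_j,N_{j+1}$.
\end{lemma}

\begin{proof}
Choose bases of $K$ and $T$ adapted to $\sigma$, and take the pencil to be the corresponding sum of blocks. Here $V$ is spanned by the basis vectors $v_i$ outside $\ker\iota$.

Complete $f_0,f_0'$ to $f,f'\in E_s$ as in \eqref{eq:block}, using linear combinations of elementary morphisms. The coefficients are matrix entries of $h_K,h_T$ and $h'_K,h'_T$. Put
\[
f*f'=ff'-(f_0f'_0\oplus0)=\mat{BC'}{h_KB'+BW'}{Ch'_T+WC'}{WW'}\in I.
\]
This is bilinear in the two endomorphisms of the pencil. The formula of the lemma holds with $\beta=\tr s(f*f'-f'*f)$.

Since $s$ is block diagonal, a pair of elementary morphisms $e,e'$ contributes to $\beta$ only if they run in opposite directions between the same two blocks. If these blocks have the same label, the two traces cancel.

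Otherwise the blocks are $N_j$ and $N_{j'}$, with $d=|j-j'|\ge1$. On each of the two blocks, the $*$-product which starts and ends there is $u_i\mapsto v_{i+1-d}$. Its composite with $s$ has trace zero if $d>1$. If $d=1$, the traces are $j+1$ and $j'+1$, and their difference is $\pm1$. The sign depends only on the direction of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
In Theorem~\ref{thm:removal}, fix $h$, $h'$, the flags and the isomorphisms. Fix also the type ($N$, $L$ or $L^*$) of every label, whether $N_0$ occurs, and which labels of type $N$ are consecutive. There are finitely many such choices. For each of them $\omega_\sigma$ is constant, by Lemma~\ref{lem:cocycle}, and it remains to sum $z^{|\sigma|}$ over the indices.

Suppose the labels of one type have indices $j_1<\dots<j_t$, on pieces of dimensions $d_1,\dots,d_t$. Put $e_i=d_i+\dots+d_t$ and $j_0=0$. Their weight is $\sum_ie_i(j_i-j_{i-1})$, so the sum over the indices is a product over $i$.
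\begin{itemize}
\item For the types $L$ and $L^*$, the factor is $1/(1-z^{e_1})$ for $i=1$, and $z^{e_i}/(1-z^{e_i})$ for $i>1$.
\item For the type $N$, the factor is $1$ or $z^{e_1}/(1-z^{e_1})$ for $i=1$. For $i>1$ it is $z^{e_i}$ or $z^{2e_i}/(1-z^{e_i})$.
\end{itemize}
Let $\rho$ be the total dimension of type $N$ in $K$, and write $(z)_j=\prod_{i=1}^j(1-z^i)$. The $e_i$ of each type are distinct. So the full product has a denominator dividing $(z)_{r-\rho}^2(z)_\rho$, which divides $(z)_r^2$. Its degree as a rational function is at most $r(r-1)/2$. This proves (1).

By (1) and \eqref{eq:Z}, every $c_{(\mu,1^n)}$ is a $\mathbf Z[q]$-linear combination of those with $n\le r(3r+1)/2$, with coefficients independent of $R$. This proves (2).

A pole of order $2r$ at $z=1$ arises only when $\rho=0$ and both flags are complete. In that case $\omega_\sigma=1$, and each flag contributes a factor asymptotic to $1/(r!(1-z)^r)$. Burnside's lemma now gives (3).

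Finally let $\mu=(2^r)$, so that $E'=M_r(k)$. By a lemma of Singla \cite[Section~2]{PSS}, any two commuting matrices over $k$ have commuting lifts to $R$. With such lifts the first term in Lemma~\ref{lem:cocycle} vanishes. So the sum in Theorem~\ref{thm:removal} depends only on $k$, which proves (4).
\end{proof}

\section{One or two large parts}\label{sec:two}

Throughout this section,
\[
u=\frac1{1-z},\qquad w=\frac1{1-z^2},\qquad H=u^2+(q-1)u=\sum_{n\ge0}(q+n)z^n .
\]
Let $H^{(2)}=w^2+(q^2-1)w$, which is the result of replacing $(q,z)$ by $(q^2,z^2)$ in $H$. Define
\begin{align*}
Y_0&=q^3uw+q^2(u^3-zuw)+q(u^2w^2-w),\\
Y_1&=q^3(1+2z)uw+q^2\bigl((2+z)u^3-zuw\bigr)\\
&\qquad+q\bigl(u^2+(1+2z)uw(uw-1)\bigr)+z^4u^2w^2,\\
\Omega_0&=q^4z^2uw+q^3(zu^3-z^2w)+q^2\bigl(zu^3+z^2u^2(w^2-1)\bigr)\\
&\qquad+q\bigl(1+z(1+z^4)u^2w^2-z^3uw\bigr)+zu^2+z^4u^2w^2,\\
\Omega_1&=\Omega_0+q^2zu+qz^2u^2-zu^2 .
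\end{align*}

\begin{theorem}\label{thm:formula}
Let $a\ge b\ge2$ and $\tau=\sum_{i=1}^{b-2}q^{-i}$. For every $R$,
\begin{align*}
Z_{(a)}&=q^{a-1}H,\\
Z_{(a,b)}&=q^{a+b-4}\bigl(q^2H^2+Y_1+(q+1)\tau\,\Omega_1\bigr)\qquad(a>b),\\
Z_{(b,b)}&=q^{2b-4}\bigl(\tfrac12q^2(H^2+H^{(2)})+Y_0+q\tau\,\Omega_0\bigr).
\end{align*}
\end{theorem}

\subsection{$\mu=(a)$}
Here $E'=R_{a-1}$ consists of scalars. Scalars lift to scalars, so $\omega_\sigma=1$. The spaces $K$ and $T$ are lines. The data with labels $L_i,L_j^*$ contribute $u^2$, and those with a label $N_j$ contribute $(q-1)u$. Theorem~\ref{thm:removal} gives $Z_{(a)}=|E'|H=q^{a-1}H$.

\subsection{Commuting pairs for $\mu=(a,b)$}
Put $m=b-1$ and $g=a-b$, so that $M'\cong R_{m+g}\oplus R_m$. An element of $E'$ has the form
\[
h=\mat\alpha{\pi^g\beta}\gamma\delta,\qquad\alpha\in R_{m+g},\quad\beta,\gamma,\delta\in R_m .
\]
It is determined by $\alpha$ and the vector $v=(\alpha-\delta,\beta,\gamma)\in R_m^3$, and it is a scalar exactly when $v=0$. Multiplying out, one finds that $h$ and $h'$ commute if and only if the cross product $v\times v'$ vanishes.

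Call $(\bar\alpha,\bar\alpha',\bar v,\bar v')$, taken modulo $P$, the \emph{residue} of the pair. It determines whether $h$ is invertible, and how the pair acts on $K$ and $T$. If $g=0$, then $h_K$ and $h_T$ are both the reduction of $h$. If $g>0$, then
\[
h_K=\mat{\bar\alpha}{\bar\beta}0{\bar\delta},\qquad h_T=\mat{\bar\alpha}0{\bar\gamma}{\bar\delta}.
\]
For a given residue, let $\Theta=\sum z^{|\sigma|}$, summed over the data which it preserves.

We need one character sum. If $v,v'\in(PR_m)^3$, then $v\times v'$ is well defined modulo $P^{m+1}$. If moreover $v\times v'=0$ in $R_m^3$, put $D=\pi^{-m}(v\times v')\in k^3$.

\begin{lemma}\label{lem:sum}
For $\xi\in k^3$, the sum of $\psi(\xi\cdot D)$ over all such pairs $(v,v')$ is $q^{4(m-1)}$ if $\xi\ne0$, and $q^{4(m-1)}\bigl(1+(q^3-q)\tau\bigr)$ if $\xi=0$.
\end{lemma}

\begin{proof}
Write $\tau_m=\sum_{i=1}^{m-1}q^{-i}$, so that $\tau=\tau_m$. Let $n_m$ be the number of all pairs in $R_m^3$ with zero cross product, and let $n^0_m$ be the number of those which vanish modulo $P$.

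There are $(q^3-1)(q+1)$ non-zero proportional pairs over $k$. Each has $q^{4(m-1)}$ lifts, because one of the two vectors lifts freely and the other must be a multiple of it. Hence
\[
n_m=n_m^0+(q^3-1)(q+1)q^{4(m-1)} .
\]
Also $n_0=n_1^0=1$, and $n_m^0=q^6n_{m-2}$ for $m\ge2$. Induction gives
\[
n_m=q^{4m}\bigl(1+(1-q^{-2})\tau_{m+1}\bigr),\qquad n^0_m=q^{4(m-1)}\bigl(1+(q^3-q)\tau_m\bigr).
\]
This settles the case $\xi=0$.

By symmetry under $\GL_3(R)$, the sum has the same value $n'$ for all $\xi\neq0$. There are $n_{m-1}$ pairs with $D=0$. Summing over $\xi$ gives $q^3n_{m-1}=n_m^0+(q^3-1)n'$, and so $n'=q^{4(m-1)}$.
\end{proof}

\begin{lemma}\label{lem:residue}
Fix a residue with $\bar v\times\bar v'=0$. The sum of $\sum_\sigma\omega_\sigma(h,h')z^{|\sigma|}$ over the commuting pairs with this residue is $q^{2(m+g-1)+4(m-1)}$ times
\[
\begin{cases}
\Theta&\text{if }(\bar v,\bar v')\ne(0,0),\\
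\Theta+(q^3-q)\tau\,\Omega&\text{if }(\bar v,\bar v')=(0,0),
\end{cases}
\]
where $\Omega=\Omega_0$ if $g=0$, and $\Omega=\Omega_1$ if $g>0$.
\end{lemma}

\begin{proof}
The pair $(\bar\alpha,\bar\alpha')$ has $q^{2(m+g-1)}$ lifts.

Suppose $\bar v\ne0$. Then $v'=cv$ for some $c\in R$, so $h'=c_0+ch$ with $c_0\in R$. If $f\in E_s$ lifts $h$, then $c_0+cf\in E_s$ lifts $h'$ and commutes with $f$. So $\omega_\sigma=1$. The case $\bar v'\neq0$ is the same. As in Lemma~\ref{lem:sum}, the pair $(\bar v,\bar v')$ has $q^{4(m-1)}$ lifts, and the first formula follows.

Suppose $\bar v=\bar v'=0$. Then $h$ and $h'$ act on $K$ and $T$ as the scalars $\bar\alpha$ and $\bar\alpha'$, and they preserve every datum. The lifts $f_0\oplus\bar\alpha$ and $f'_0\oplus\bar\alpha'$ lie in $E_s$, so $\omega_\sigma=\psi(\tr\bar s[f_0,f'_0])$. In the standard bases of $T$ and $K$,
\[
[f_0,f'_0]=\mat{D_1}{D_3}{D_2}{-\pi^gD_1}\pmod P ,
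\]
where $D=(D_1,D_2,D_3)$. By Lemma~\ref{lem:sum}, the second formula holds with $\Omega=\sum z^{|\sigma|}$, summed over those $\sigma$ for which $\bar s$ is orthogonal to all matrices of this shape.

For $g=0$, the condition says that $\bar s$ is a scalar matrix. For $g>0$, it says that $\bar s$ is a multiple of $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$. The data with a given $\bar s$ correspond to the data on $(\ker\bar s,\coker\bar s)$ in which $N_0$ does not occur. According as $\bar s$ has rank $2$, $1$ or $0$, they contribute
\begin{align*}
W_2&=1,\qquad W_1=u^2+(q-1)zu,\\
W_0&=w^2\bigl(1+(q+1)zu\bigr)^2+(q+1)^2(q-1)zu^3\\
&\qquad+z^2w\bigl(|\GL_2(k)|+(q^2-1)^2zu\bigr).
\end{align*}
The three terms of $W_0$ come from the data whose part of type $N$ has dimension $0$, $1$ and $2$. Thus $\Omega=W_0+(q-1)W_2$ for $g=0$, and $\Omega=W_0+(q-1)W_1$ for $g>0$. Using
\begin{equation}\label{eq:identities}
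u=1+zu=(1+z)w,\qquad u^3=(1-z^4)u^2w^2+zuw,
\end{equation}
these expand to $\Omega_0$ and $\Omega_1$.
\end{proof}

\subsection{The values of $\Theta$}
Put $Q=q(q-1)$. This is the number of possible joint eigenvalues of $(h,h')$ in $k$, given that $h$ is invertible.

If the pair has two distinct joint eigenvalues in $k$, every preserved datum splits accordingly, and $\Theta=H^2$. If the pair acts irreducibly on $K$ and $T$, which requires $g=0$, both flags are trivial and $\Theta=w^2+(q^2-1)w=H^{(2)}$.

Otherwise there is a single joint eigenvalue. Let $\ell$ and $\ell'$ be the numbers of stable lines in $K$ and $T$, and let $i$ be the number of isomorphisms $K\to T$ which commute with the pair. Sorting the data by the dimension of their part of type $N$ gives
\[
\Theta=w^2(1+\ell zu)(1+\ell'zu)+\ell\ell'(q-1)u^3+w\bigl(i+\ell\ell'(q-1)^2zu\bigr).
\]
Three cases will occur.
\[
\begin{array}{|c|c|c|}
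\hline
\text{Name}&\text{Action on }K\text{ and }T&(\ell,\ell',i)\\
\hline
\Theta_{ss}&\text{scalar on both}&(q+1,\ q+1,\ |\GL_2(k)|)\\
\Theta_{sn}&\text{scalar on exactly one}&(q+1,\ 1,\ 0)\text{ or }(1,\ q+1,\ 0)\\
\Theta_{nn}&\text{scalar on neither, }K\cong T&(1,\ 1,\ Q)\\
\hline
\end{array}
\]

\subsection{$\mu=(a,b)$ with $a>b$}
Here $|G'|=(q-1)^2q^{4m+g-2}$. The condition $\bar v\times\bar v'=0$ says that the three vectors
\[
(\bar\alpha-\bar\delta,\ \bar\alpha'-\bar\delta'),\qquad(\bar\beta,\bar\beta'),\qquad(\bar\gamma,\bar\gamma')
\]
lie on one line in $k^2$.

There are $q^2Q(Q-1)$ residues for which the first vector is non-zero, and these have $\Theta=H^2$. If the first vector is zero, there are $Q$ choices of the joint eigenvalue. For each of them, the last two vectors are both zero in one way, exactly one of them is zero in $2(q^2-1)$ ways, and neither is zero in $(q^2-1)(q-1)$ ways. In the last case $K\cong T$, because the two vectors are proportional. Put
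\[
\Sigma=\Theta_{ss}+2(q^2-1)\Theta_{sn}+(q^2-1)(q-1)\Theta_{nn}.
\]
Theorem~\ref{thm:removal} and Lemma~\ref{lem:residue} give
\[
Z_{(a,b)}=\frac{q^{2m+g-4}\,Q}{(q-1)^2}\Bigl(q^2(Q-1)H^2+\Sigma+(q^3-q)\tau\,\Omega_1\Bigr).
\]
From the table,
\begin{multline*}
\Sigma/q=w^2\bigl(q^2+q-1+2(q+1)(2q-1)zu+(q+1)(3q-1)z^2u^2\bigr)\\
+(q^2-1)(3q-1)\bigl(u^3+(q-1)zuw\bigr)+Q(q^2-1)w .
\end{multline*}
Comparing coefficients of the powers of $q$ with the help of \eqref{eq:identities}, we find $\Sigma=q^2H^2+QY_1$. Since $2m+g-2=a+b-4$, this proves the second formula of Theorem~\ref{thm:formula}.

\subsection{$\mu=(b,b)$}
Here $|G'|=q^{4(m-1)}|\GL_2(k)|$. A residue is a commuting pair in $\GL_2(k)\times M_2(k)$, and $K\cong T$. We may therefore sum over the isomorphism classes of such pairs, weighting each by the reciprocal of the order of its automorphism group.
\[
\begin{array}{|c|c|c|c|}
\hline
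\text{Type}&\text{Classes}&\text{Automorphisms}&\Theta\\
\hline
\text{split}&Q(Q-1)/2&(q-1)^2&H^2\\
\text{irreducible}&(q^4-q^2-Q)/2&q^2-1&H^{(2)}\\
\text{scalar}&Q&Q(q^2-1)&\Theta_{ss}\\
\text{non-semisimple}&Q(q+1)&Q&\Theta_{nn}\\
\hline
\end{array}
\]
By Theorem~\ref{thm:removal} and Lemma~\ref{lem:residue},
\[
q^{4-2b}Z_{(b,b)}=\tfrac12q^2(H^2+H^{(2)})+Y+q\tau\,\Omega_0,
\]
where
\[
Y=\frac{\Theta_{ss}}{q^2-1}+(q+1)\Theta_{nn}-\frac{qH^2}{2(q-1)}-\frac{qH^{(2)}}{2(q+1)}.
\]
The poles at $q=\pm1$ cancel, and leave
\[
Y/q=u^2w^2+(q+1)u^3+(q^2-1)zuw+(q^2+q-2)w-\tfrac12u^2(q+1+2zu)-\tfrac12(q-1)w .
\]
By \eqref{eq:identities} and $u^2-w=2zuw$, this says that $Y=Y_0$. The proof of Theorem~\ref{thm:formula} is complete.

\subsection{Positivity}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coefficient of $z^n$ in $\prod_i(1-qz^i)^{-1}$ is monic of degree $n$ in $q$, with non-negative integer coefficients. This settles the case $\mu=\emptyset$. By \eqref{eq:Z}, it now suffices to show the following: the coefficients of $Z_\mu(z)$ are polynomials in $q$ of degree at most $|\mu|$ with non-negative integer coefficients, and $Z_\mu(0)$ is monic of degree $|\mu|$.

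This is clear for $\mu=(a)$. For two parts, note the coefficientwise inequalities
\[
zuw\le u^3,\qquad z^2w\le zu^3,\qquad w\le u^2w^2,\qquad z^3uw\le zu^2w^2,
\]
together with $1\le uw$ and $1\le w^2$. They show that $Y_0$, $Y_1$ and $\Omega_0$ have non-negative integer coefficients. So does $\Omega_1$, since the term $zu^2$ which it subtracts occurs in $\Omega_0$.

The series $\frac12q^2(H^2+H^{(2)})$ counts unordered pairs of monomials of $qH$, so its coefficients are non-negative integers too. Also $q^{a+b-4}\tau$ is a polynomial in $q$.

Finally, each bracket in Theorem~\ref{thm:formula} has degree at most $4$ in $q$. At $z=0$ we have $H=\Omega_0=\Omega_1=q$, while $Y_0$ and $Y_1$ have degree $3$. So each bracket has leading term $q^4$ at $z=0$.
\end{proof}

\section{Matrices of size six}\label{sec:six}

Theorem~\ref{thm:formula} recovers the counts for $(m,1)$ and $(m,1,1)$ in \cite[Section~8]{PSS}, and those for $(3,2)$ and $(m,1,1,1)$ in \cite{MSV}. Among the new values are
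\begin{align*}
c_{(3,2,1)}&=q^6+3q^5+7q^4+7q^3+3q^2,\\
c_{(2,2,1,1)}&=q^6+3q^5+6q^4+8q^3+8q^2+4q.
\end{align*}
The only partition of size at most six which the theorem does not cover is $(2,2,2)$. By \cite{AOPV,PSS}, $c_{(2,2,2)}=q^6+q^5+2q^4+q^3+2q^2$.

Let $\Phi_d(q)$ be the number of monic irreducible polynomials of degree $d$ over $k$. The primary decomposition of \cite[Sections~4 and~9]{PSS} gives
\[
\sum_{n\ge0}c_{(2^n)}(q)x^n=\prod_{d\ge1}\Bigl(\sum_\lambda c_\lambda(q^d)x^{d|\lambda|}\Bigr)^{\Phi_d(q)}.
\]
Working modulo $x^7$, write
\[
\sum_\lambda c_\lambda(q)x^{|\lambda|}=\prod_{n,i}(1-q^{i+1}x^n)^{-a_{n,i}}.
\]
Since $\prod_d(1-y^d)^{-\Phi_d(q)}=(1-qy)^{-1}$, the generating function for $c_{(2^n)}$ becomes $\prod_{n,i}(1-q^{i+2}x^n)^{-a_{n,i}}$. The values of $c_\lambda$ found above give the following table.
\[
\begin{array}{|c|l|}
\hline
n&\sum_ia_{n,i}q^i\\
\hline
1&1\\
2&q+1\\
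3&q^2+q+2\\
4&q^3+2q^2+3q+3\\
5&q^4+2q^3+5q^2+6q+6\\
6&q^5+3q^4+9q^3+14q^2+14q+9\\
\hline
\end{array}
\]
The first five rows reproduce the totals in \cite{PSS} and \cite{MSV}. The last row gives:

\begin{cor}
Over a local principal ideal ring of length two with residue field of order $q$, the number of similarity classes of $6\times6$ matrices is
\begin{multline*}
q^{12}+q^{11}+3q^{10}+5q^9+11q^8+14q^7\\+22q^6+23q^5+26q^4+14q^3+9q^2 .
\end{multline*}
\end{cor}

\end{document}
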